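\documentclass[prd,aps,a4paper,nofootinbib]{revtex4}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Cumulative gyroscope precession along general bound Kerr geodesics and its exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The cumulative precession of a test gyroscope is isolated along bound Kerr geodesics of any eccentricity and inclination, and its range is determined for every value of the black hole spin $\hat a=a/M$. Measured from the line of nodes, the spin vector advances on average by an angle $2\pi\psi$ per polar period. The values taken by $\psi$ are shown to fill exactly the interval $0<\psi<\psi_{\rm max}$, where $16\hat a^2\psi_{\rm max}^6(1-\psi_{\rm max}^2)=4\psi_{\rm max}^2-1$, so that $\psi_{\rm max}$ grows from $1/2$ for a nonrotating black hole to $1/\sqrt2$ for an extreme one. The frequency of Marck's rotation always lies strictly between the radial and polar frequencies. Its 2:1 resonance with the polar motion is absent on spherical and equatorial orbits, but occurs on eccentric inclined orbits around every rotating black hole. The 3:1 resonance occurs if and only if $\hat a^2>5103/5120$, and the 4:1 resonance never does.
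\end{abstract}

\maketitle

\section{Introduction}

A gyroscope carried once around a gravitating body returns with its spin vector rotated. For planar motion the rotations acquired in successive revolutions share one axis and simply add up, so that a single number describes the cumulative effect. Along an inclined orbit around a rotating black hole the orbital plane is itself dragged and successive rotations no longer commute. One must then decide what it is that accumulates before asking how large it can be.

In the Kerr spacetime both questions can be treated exactly. The geodesic equations separate \cite{Carter}, and in Mino time \cite{Mino} the radial and polar motions of a bound orbit are periodic, with frequencies $\Upsilon_r$ and $\Upsilon_\theta$ \cite{FH}. Marck \cite{Marck} used the Killing-Yano 2-form to reduce parallel transport to a rotation through one angle $\Psi$ about a parallel transported axis. The mean rate $\Upsilon_\Psi$ of this rotation is the only new frequency introduced by the gyroscope.

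Bini, Geralico and Jantzen \cite{BGJ17,BGJ} resolved Marck's frame into a sequence of boosts and rotations. For equatorial orbits they evaluated in closed form the precession invariant $\psi_{\rm eq}=1-\Psi/\Phi$ used in self-force calculations \cite{Dolan,Akcay}, with $\Psi$ and the azimuthal phase $\Phi$ accumulated over a radial period. Off the equatorial plane, Ruangsri, Vigeland and Hughes \cite{RVH} computed the precession frequency numerically, and van de Meent \cite{vdM} expressed $\Psi$ and $\Upsilon_\Psi$ through elliptic integrals. Closed form frequencies have since been obtained for spinning test particles as well \cite{GS,WSST}. Orbits on which $\Upsilon_\Psi$ is commensurate with the orbital frequencies have recently served to test the integrability of extended body motion \cite{Ramond}.

These formulas give the precession of any one orbit, but they do not reveal which values are possible. The closest result in this direction appears to be that of Ref.~\cite{vdM}, where the range $1<\Upsilon_\theta/\Upsilon_\Psi<2$ was found for stable spherical orbits. It rests on an empirically observed monotonicity in the radius and a survey of the innermost stable orbits, and eccentric orbits were left open.

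Here the range is determined for all bound orbits and all spins $0\le\hat a\le1$. The natural measure of the cumulative precession is
\beq
\label{psidef}
\psi=1-\frac{\Upsilon_\Psi}{\Upsilon_\theta}\,,
\eeq
and the main result is that its values on the bound orbits of a given black hole form exactly the interval
\beq
\label{main}
0<\psi<\psi_{\rm max}(\hat a)\,,\qquad
\hat a^2=\frac{4\psi_{\rm max}^2-1}{16\,\psi_{\rm max}^6\,(1-\psi_{\rm max}^2)}\,,\qquad
\frac12\le\psi_{\rm max}\le\frac1{\sqrt2}\,.
\eeq
The limit $\Upsilon_\theta/\Upsilon_\Psi<2$, which we prove for spherical orbits, is therefore exceeded by eccentric orbits around every rotating black hole. The best universal limit is $2+\sqrt2$.

We first express everything that enters Marck's rotation through the four roots of the radial potential, and show that $2\pi\psi$ is the mean advance of the spin per polar period relative to the line of nodes. Two identities between elliptic integrals then give the ordering $\Upsilon_r<\Upsilon_\Psi<\Upsilon_\theta$. A comparison with marginally bound orbits leads to Eq.~\eqref{main}. Finally we treat spherical and equatorial orbits, obtaining for the latter the least upper bound of $\psi_{\rm eq}$ as well.

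Units are such that $G=c=1$ and the signature is $-+++$. Unless otherwise stated $0\le a\le M$.

\section{Bound geodesics and the roots of the radial potential}
\label{sec:roots}

In Boyer-Lindquist coordinates $(t,r,\theta,\phi)$ let
\beq
y=a\cos\theta\,,\qquad \Sigma=r^2+y^2\,,\qquad \Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-)\,.
\eeq
A prime will denote the derivative with respect to Mino time $\lambda$, related to proper time by $d\tau=\Sigma\,d\lambda$. A timelike geodesic with 4-velocity $U$, specific energy $E$, specific angular momentum $L$ and Carter constant $K$ obeys \cite{Carter}
\beq
\label{geo}
r'^2=R(r)=P^2-\Delta\,(r^2+K)\,,\qquad
\theta'^2=K-y^2-\frac{B^2}{\sin^2\theta}\,,\qquad
\phi'=\frac{B}{\sin^2\theta}+\frac{aP}{\Delta}\,,
\eeq
where $P=Er^2-ax$, $B=x+aE\cos^2\theta$ and $x=L-aE$. Outside the horizon $U$ is future pointing if and only if $P>0$.

By a bound orbit we mean a future pointing geodesic which oscillates between two simple zeros $r_1>r_2>r_+$ of $R$, or else a stable spherical orbit, for which $r_1=r_2>r_+$ and $d^2R/dr^2<0$ there.

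It is useful to introduce the constants
\beq
\label{consts}
h=1-E^2\,,\qquad Q=K-x^2\,,\qquad W=EK+ax\,,\qquad C=a^2+2EW-E^2K\,,
\eeq
in terms of which
\beq
\label{PB}
P=E(K+r^2)-W\,,\qquad aB=W-E(K-y^2)\,,
\eeq
and
\beq
\label{RW}
R=W^2-(r^2+K)(hr^2-2Mr+C)\,.
\eeq

\subsection{The radial roots}

The location of the roots is classical \cite{Wilkins}, and we recall the argument. Since $R(r_\pm)\ge0$ while $R<0$ just below $r_2$, there is a third root $r_3\in[r_+,r_2)$. If $h\le0$, then $R>0$ at large $r$ and there is a fourth root above $r_1$. This is impossible, because $R$ is cubic for $h=0$ and the sum $2M/h$ of its roots is negative for $h<0$. Thus $h>0$.

The polar equation, written as $\theta'^2=Q-\cos^2\theta\,(a^2h+L^2/\sin^2\theta)$, now requires $Q\ge0$. Hence $R(0)=-a^2Q\le0$ and the last root lies in $[0,r_-]$. (If $a=M$ and $R(M)=0$, then $M$ is a double root.) Altogether
\beq
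\label{order}
R=-h\,p(r)\,,\qquad p(r)=\prod_{j=1}^4(r-r_j)\,,\qquad
0\le r_4\le r_-\le M\le r_+\le r_3<r_2\le r_1\,.
\eeq
Let $s_1,\dots,s_4$ be the elementary symmetric functions of the roots. Comparison with Eq.~\eqref{RW} gives
\beq
\label{vieta}
hs_1=2M\,,\qquad hs_2=C+hK=Q+L^2+a^2h\,,\qquad s_3=Ks_1\,,\qquad hs_4=KC-W^2=a^2Q\,.
\eeq

\subsection{The polar motion}

For real $Y>0$ consider
\beq
\label{HB}
\prod_{j=1}^4(r_j+iY)=(Y^4-s_2Y^2+s_4)+is_1Y(K-Y^2)\,.
\eeq
The argument of this product is
\beq
\label{arg}
\vartheta(Y)=\sum_{j=1}^4\arctan\frac{Y}{r_j}\,,
\eeq
which increases strictly from $0$ to $2\pi$, or from $\pi/2$ to $2\pi$ if $r_4=0$. As in the Hermite-Biehler theorem, the zeros of the real and imaginary parts therefore interlace:
\beq
\label{interlace}
Y^4-s_2Y^2+s_4=(Y^2-y_1^2)(Y^2-y_2^2)\,,\qquad 0\le y_1<\sqrt K<y_2\,.
\eeq
Here $\vartheta$ equals $\pi/2$, $\pi$ and $3\pi/2$ at $y_1$, $\sqrt K$ and $y_2$ respectively, with $y_1=0$ if $r_4=0$. Evaluating $R$ at $r=i\sqrt K$ gives
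\beq
\label{W2}
W^2=h(K-y_1^2)(y_2^2-K)=hKy_2^2(1-n)(1-m)\,,\qquad n=\frac{y_1^2}{K}<1\,,\qquad m=\frac{K}{y_2^2}<1\,.
\eeq

With $z=\cos\theta$ and $z_1^2=Q/(hy_2^2)$, so that $y_1=az_1$, the polar equation reads
\beq
z'^2=Q-hs_2z^2+ha^2z^4=h(z_1^2-z^2)(y_2^2-a^2z^2)\,.
\eeq
The ordering \eqref{order} implies $s_2\ge r_3s_1\ge3M^2$, so that $y_2^2\ge s_2/2>a^2$. Thus $z_1$ is the largest value of $\cos\theta$ on the orbit, and the motion is given by
\beq
\label{xi}
z=z_1\sin\xi\,,\qquad \xi'=\sqrt h\,y_2\sqrt{1-nm\sin^2\xi}\,.
\eeq
The polar frequency $\Upsilon_\theta$ is the mean value of $\xi'$. For $Q=0$ it is the frequency of small vertical oscillations. Note that $K-y^2>0$ along the entire orbit.

\subsection{The sign of $W$}

From $s_1s_2\ge3s_3$ and $s_2\ge Ms_1$ one finds $C=h(s_2-K)\ge4M^2/3>a^2$. The definition of $C$ then shows that $EW>0$. Next, $R/(r^2+K)$ has a nonnegative radial derivative at the periastron, which by Eq.~\eqref{RW} means
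\beq
\label{peri}
\frac{W^2}{(K+r_2^2)^2}\le\frac{M}{r_2}-h<E^2\,.
\eeq
By Eq.~\eqref{PB}, $P(r_2)$ has the sign of $E$. Consequently $E>0$ and $W>0$ on every bound orbit.

\section{The Marck frame and the line of nodes}

Following Ref.~\cite{BGJ}, start from the Carter frame
\beq
u_{\rm(car)}=\frac{(r^2+a^2)\partial_t+a\partial_\phi}{\sqrt{\Delta\Sigma}}\,,\quad
e_{\hat r}=\sqrt{\frac\Delta\Sigma}\,\partial_r\,,\quad
e_{\hat\theta}=\frac{\partial_\theta}{\sqrt\Sigma}\,,\quad
e_{\hat\phi}=\frac{a\sin^2\theta\,\partial_t+\partial_\phi}{\sqrt\Sigma\,\sin\theta}\,.
\eeq
A radial boost takes the first two vectors into
\beq
u_{\rm(rad)}=\frac{Pu_{\rm(car)}+r'e_{\hat r}}{\sqrt{\Delta(K+r^2)}}\,,\qquad
F_1=\frac{r'u_{\rm(car)}+Pe_{\hat r}}{\sqrt{\Delta(K+r^2)}}\,.
\eeq
The remaining motion is along the unit vector $\hat\nu=\cos\eta\,e_{\hat\phi}-\sin\eta\,e_{\hat\theta}$ with rapidity $\beta$, where
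\beq
(\cos\eta,\sin\eta)=\frac{(B/\sin\theta,\,-\theta')}{\sqrt{K-y^2}}\,,\qquad
\cosh\beta=\sqrt{\frac{K+r^2}{\Sigma}}\,,\qquad \sinh\beta=\sqrt{\frac{K-y^2}{\Sigma}}\,.
\eeq
Thus $U=\cosh\beta\,u_{\rm(rad)}+\sinh\beta\,\hat\nu$, and $F_1$ is completed to a right-handed triad orthogonal to $U$ by
\beq
F_2=\sinh\beta\,u_{\rm(rad)}+\cosh\beta\,\hat\nu\,,\qquad
F_3=-\cos\eta\,e_{\hat\theta}-\sin\eta\,e_{\hat\phi}\,.
\eeq
Marck's triad, ordered here so that its axis comes last, is
\beq
e_1=\cos\Xi\,F_1+\sin\Xi\,F_3\,,\qquad e_2=F_2\,,\qquad e_3=-\sin\Xi\,F_1+\cos\Xi\,F_3\,,
\eeq
with $\sqrt K\cos\Xi=r\sinh\beta$ and $\sqrt K\sin\Xi=y\cosh\beta$.

We take from the literature its transport law \cite{Marck,BGJ,vdM},
\beq
\frac{De_1}{d\lambda}=\Psi'e_2\,,\qquad \frac{De_2}{d\lambda}=-\Psi'e_1\,,\qquad \frac{De_3}{d\lambda}=0\,,\qquad
\Psi'=\sqrt K\left[\frac{P}{K+r^2}+\frac{aB}{K-y^2}\right].
\eeq
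By Eqs.~\eqref{PB} and \eqref{xi},
\beq
\label{rate}
\Psi'=\frac{W}{\sqrt K}\left[\frac{1}{1-n\sin^2\xi}-\frac{K}{K+r^2}\right]>0\,.
\eeq
Each term is periodic in $\lambda$. The mean value $\Upsilon_\Psi$ is therefore independent of the initial phases, even on resonant orbits, and $\Psi-\Upsilon_\Psi\lambda$ is bounded.

The spin vector keeps a fixed angle with $e_3$, and its azimuth measured from $e_1$ is $-\Psi$ plus a constant. Most of this rotation only compensates for the orbital revolution of $e_1$. To remove that part when $Q>0$, let $N=\nabla(r\cos\theta)$, which is the unit normal on the equatorial hyperplane. We define the line of nodes as the direction orthogonal to $U$, $e_3$ and $N$. Using $(K-y^2)P+(K+r^2)aB=W\Sigma$ one finds
\beq
e_1\cdot N=\frac{W\,r\cos\theta}{\sqrt{K(K+r^2)(K-y^2)}}\,,\qquad
e_2\cdot N\,\Big|_{\theta=\pi/2}=\frac{z'\cosh\beta}{\sqrt K}\,.
\eeq
The first product vanishes only at the equatorial crossings, where $z'=\pm\sqrt Q\ne0$. The line of nodes is thus defined along the whole orbit.

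Its direction is $\cos\chi\,e_1-\sin\chi\,e_2$, where $\chi$ is a continuous angle such that $(\sin\chi,\cos\chi)$ is a positive multiple of $(e_1\cdot N,e_2\cdot N)$. Now $\sin\chi$ has the sign of $z$, and $\cos\chi$ has the sign of $z'$ at each crossing. Hence $\chi$ increases by exactly $\pi$ from one crossing to the next. The azimuth of the spin measured from the line of nodes is $\chi-\Psi$ plus a constant, and after $j$ polar periods it has advanced by
\beq
\label{advance}
2\pi j\,\psi+O(1)\,,
\eeq
with $\psi$ given by Eq.~\eqref{psidef}.

To relate this to the distant stars, apply the two boosts to the spherical triad and form from the result the usual Cartesian axes. Let $\mathsf R_i$ denote an active rotation about the $i$th axis. The definitions above give the Cartesian components of the spin as
\beq
\label{euler}
\mathbf S=\mathsf R_3(\phi)\,\mathsf R_2(\theta-\pi/2)\,\mathsf R_1(\eta)\,\mathsf R_2(-\Xi)\,\mathsf R_3(-\Psi)\,\mathbf S_0\,,
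\eeq
with $\mathbf S_0$ constant. At every ascending node $\Xi=0$ and $\eta$ takes the same value $\iota=\arccos(x/\sqrt K)$, so that at the $j$th one
\beq
\mathbf S_j=\mathsf R_3(\phi_j)\,\mathsf R_1(\iota)\,\mathsf R_3\big(2\pi j\psi+O(1)\big)\,\mathbf S_0\,.
\eeq
Observed at the nodes, the gyroscope behaves like a top of fixed tilt. Its axis follows the node around the black hole, while the spin turns about that axis by $2\pi\psi$ per period on average. A different sequence of boosts inserts Wigner rotations into Eq.~\eqref{euler} \cite{BGJ}, but cannot affect Eq.~\eqref{advance}, which does not refer to any family of observers.

\section{The cumulative precession angle}

For a function $f$ of $\sin^2\xi$ define
\beq
\label{Adef}
{\mathcal A}[f]=\frac2\pi\sqrt{(1-n)(1-m)}\int_0^{\pi/2}\frac{f\,d\xi}{\sqrt{1-nm\sin^2\xi}}\,.
\eeq
By Eqs.~\eqref{W2} and \eqref{xi}, the Mino time average of $Wf/\sqrt K$ is $\Upsilon_\theta\,{\mathcal A}[f]$. If $\bar\kappa$ is the average of $K/(K+r^2)$ over the radial motion, Eq.~\eqref{rate} becomes
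\beq
\label{onemin}
1-\psi={\mathcal A}\left[\frac1{1-n\sin^2\xi}-\bar\kappa\right].
\eeq

The unit on the left can be absorbed into the integral by means of Legendre's change of parameter formula for integrals of the third kind (see Sec.~19.7 of Ref.~\cite{DLMF}). With $c=\sqrt{(1-n)(1-m)}$, direct differentiation gives
\beq
\frac{d}{d\xi}\arctan\frac{c\tan\xi}{\sqrt{1-nm\sin^2\xi}}
=\frac{c}{\sqrt{1-nm\sin^2\xi}}\left[\frac1{1-n\sin^2\xi}+\frac1{1-m\sin^2\xi}-1\right].
\eeq
The value of ${\mathcal A}$ on the last bracket is therefore $1$. Subtracting Eq.~\eqref{onemin} leaves a sum of positive terms,
\beq
\label{psipos}
\psi={\mathcal A}\left[\bar\kappa+\frac{m\sin^2\xi}{1-m\sin^2\xi}\right]
=\frac{2c}{\pi}\Big[\Pi(m,k)-(1-\bar\kappa)\,{\mathsf K}(k)\Big]\,,\qquad k^2=nm\,.
\eeq
Here $\mathsf K$ and $\Pi$ are the complete elliptic integrals of the first and third kind with modulus $k$. The closed form of $\bar\kappa$ is recalled in the Appendix. Only ratios of the four radial roots enter this expression.

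As a check, take a wide orbit with semi-latus rectum $\ell\gg M$ and eccentricity $e$. To leading order $\bar\kappa=(1+e^2/2)M/\ell$ and $m=(1-e^2)M/\ell$, so that $\psi\simeq\bar\kappa+m/2=3M/(2\ell)$, the de Sitter value.

There is a companion identity for the radial motion. Let $\bar\kappa_{\rm in}$ be the average of $K/(K+r^2)$ over the inner interval $[r_4,r_3]$ with weight $dr/\sqrt R$. The Appendix shows that $W(\bar\kappa_{\rm in}-\bar\kappa)/\sqrt K=\Upsilon_r$, and so
\beq
\frac{\Upsilon_\Psi-\Upsilon_r}{\Upsilon_\theta}={\mathcal A}\left[\frac1{1-n\sin^2\xi}-\bar\kappa_{\rm in}\right].
\eeq
This is positive because $\bar\kappa_{\rm in}<1$. Together with Eq.~\eqref{psipos} it proves that on every bound orbit
\beq
\label{ordering}
\Upsilon_r<\Upsilon_\Psi<\Upsilon_\theta\,.
\eeq

\section{The largest cumulative precession}
\label{sec:max}

The upper limit in Eq.~\eqref{main} is obtained in two steps, linked by the ratio
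\beq
q=\frac{r_4}{r_2}\in[0,1)\,.
\eeq
First $\psi$ is bounded in terms of $q$, and then $q$ in terms of $\hat a$. Both steps compare the actual roots with the configuration $r_1=\infty$, $r_3=r_2$ of a marginally bound spherical orbit. In the next two subsections lengths are measured in units of the periastron radius, $r_2=1$.

\subsection{A bound in terms of periastron and inclination}
\label{sec:local}

If $q>0$, the condition $\vartheta(y_1)=\pi/2$ and $r_3<1$ imply $2\arctan y_1+\arctan(y_1/q)<\pi/2$. The real part of $(1+iy_1)^2(q+iy_1)$ is then positive. Including the case $q=y_1=0$, this gives
\beq
\label{y1}
y_1^2\le\frac{q}{2+q}<\frac13\,.
\eeq
Introduce
\beq
\alpha=\frac{y_1^2}{1+y_1^2}<\frac14\,,\qquad \kappa=\frac{K}{1+K}\,,\qquad \delta=\frac{1}{1+y_2^2}>0\,.
\eeq
The interlacing \eqref{interlace} becomes $\alpha<\kappa<1-\delta$, and
\beq
\label{nm}
1-n=\frac{\kappa-\alpha}{\kappa(1-\alpha)}\,,\qquad 1-m=\frac{1-\kappa-\delta}{(1-\kappa)(1-\delta)}\,.
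\eeq
The polynomial $p(r)=(r^2+y_1^2)(r^2+y_2^2)-s_1r(r^2+K)$ vanishes at $r=1$ with nonpositive slope. Comparing the logarithmic derivatives of its two terms there gives $2(1-\alpha)+2\delta\le1+2(1-\kappa)$, or
\beq
\label{kappa}
\kappa\le\frac12+\alpha-\delta\,,
\eeq
with equality for spherical orbits. In particular $\delta<1/2$.

In Eq.~\eqref{onemin} one has $\bar\kappa\le\kappa<1$. Replacing $\bar\kappa$ by $\kappa$ lowers the integrand and leaves it positive. Replacing the square root under the integral sign in Eq.~\eqref{Adef} by $1$ lowers it again. What remains is elementary:
\beq
\label{lower}
1-\psi\ge\sqrt{1-m}\,\left(1-\kappa\sqrt{1-n}\right).
\eeq
To estimate the two factors, set
\beq
\psi_0^2=\frac{1+2\alpha}{4(1-\alpha)}=\frac{1+3y_1^2}{4}\,,\qquad \frac12\le\psi_0<\frac1{\sqrt2}\,.
\eeq
The quantity $\kappa^2(1-n)=\kappa(\kappa-\alpha)/(1-\alpha)$ increases with $\kappa$ for $\kappa>\alpha$. Equation \eqref{kappa}, the inequality of arithmetic and geometric means, and $\alpha<1/4$ give in turn
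\beq
\kappa\sqrt{1-n}\le\psi_0\sqrt{\left(1-\frac{2\delta}{1+2\alpha}\right)(1-2\delta)}
\le\psi_0\left(1-\delta-\frac{\delta}{1+2\alpha}\right)\le\psi_0\left(1-\frac53\delta\right).
\eeq
Equation \eqref{kappa} also gives $1-\kappa-\delta\ge1/2-\alpha>1/4$, so that
\beq
\frac1{1-m}=(1-\delta)\left(1+\frac{\delta}{1-\kappa-\delta}\right)\le(1-\delta)(1+4\delta)\le\left(1+\frac32\delta\right)^2 .
\eeq
Inserting both estimates in Eq.~\eqref{lower},
\beq
1-\psi\ge\frac{1-\psi_0+\frac53\psi_0\delta}{1+\frac32\delta}>1-\psi_0\,,
\eeq
where the last step uses $\frac53\psi_0>\frac32(1-\psi_0)$. Restoring the units and using Eq.~\eqref{y1}, every bound orbit satisfies
\beq
\label{local}
\psi<\frac12\sqrt{1+\frac{3a^2z_1^2}{r_2^2}}\le G(q)\,,\qquad G(q)=\sqrt{\frac{1+2q}{4+2q}}\,.
\eeq

\subsection{A bound in terms of the black hole spin}

We next show that a given ratio $q$ requires a minimum spin,
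\beq
\label{spin}
\hat a^2\ge H(q)\,,\qquad H(q)=q\left(\frac{2+q}{1+2q}\right)^3=1-\frac{(1-q)^3(1+q)}{(1+2q)^3}\,.
\eeq

Since $P^2\ge0$, the inequality $\Delta\,(r^2+K)\ge h\,p(r)$ holds for all real $r$. Moreover $h=2M/s_1$ and $p(-r)-p(r)=2s_1r(r^2+K)$. For $r>0$ the inequality can thus be written
\beq
\label{rho}
r^2+a^2\ge2Mr\,\frac{1+\rho}{1-\rho}\,,\qquad \rho=\frac{p(r)}{p(-r)}=\prod_{j=1}^4\frac{r_j-r}{r_j+r}<1\,.
\eeq
For $q<r<1$ one has
\beq
\rho\ge-\left(\frac{1-r}{1+r}\right)^2\frac{r-q}{r+q}\,.
\eeq
Indeed $\rho\ge0$ if $r\ge r_3$. If $r<r_3$, only the fourth factor of $\rho$ is negative, the first is less than $1$, and the third is less than the second. The right hand side of the inequality \eqref{rho} increases with $\rho$, and hence
\beq
\label{X}
a^2\ge2M\,\frac{(2+q)r^2+q}{r^2+1+2q}-r^2
=2M(2+q)+1+2q-X-\frac{4M(1+q)^2}{X}\,.
\eeq
Here $X=r^2+1+2q$ may take any value between $(1+q)^2$ and $2(1+q)$. Let $v=\sqrt{r_2/M}>1$. There are two cases.

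\begin{enumerate}

\item If $v<2/(1+q)$, the choice $X=2(1+q)/v$ is allowed, and Eq.~\eqref{X} becomes
\beq
\label{fq}
\hat a^2\ge f_q(v)\,,\qquad f_q(v)=2(2+q)v^2-4(1+q)v^3+(1+2q)v^4\,.
\eeq
Since $df_q/dv=4v(v-1)[(1+2q)v-(2+q)]$, the minimum of $f_q$ on $v>1$ is reached at
\beq
\label{vq}
v_q=\frac{2+q}{1+2q}\,,\qquad f_q(v_q)=q\,v_q^3=H(q)\,.
\eeq

\item If $v\ge2/(1+q)$, then $4q/(1+q)^2\le r_4/M\le1$. Because $r_4\le r_-$ one has $\Delta(r_4)\ge0$, so
\beq
\hat a^2\ge1-\left(1-\frac{r_4}M\right)^2\ge1-\left(\frac{1-q}{1+q}\right)^4\ge H(q)\,.
\eeq
The last step is equivalent to $(1-q)(1+2q)^3\le(1+q)^5$. This holds because the five numbers $1$, $1-q$, $1+2q$, $1+2q$, $1+2q$ have arithmetic mean $1+q$.

\end{enumerate}

This proves Eq.~\eqref{spin}. The function $H$ increases strictly from $0$ to $1$ on $[0,1]$, its logarithmic derivative being $2(1-q)^2/[q(2+q)(1+2q)]$. Let $q_*$ be the unique solution of $H(q_*)=\hat a^2$ in that interval. Then $q\le q_*$, and since $G$ is increasing, Eq.~\eqref{local} yields
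\beq
\label{upper}
\psi<G(q_*)\equiv\psi_{\rm max}(\hat a)\,.
\eeq
Substituting $q=(4G^2-1)/(2-2G^2)$ and $v_q=1/(2G^2)$ in $H=qv_q^3$ gives the algebraic relation in Eq.~\eqref{main}. For slow rotation $\psi_{\rm max}=1/2+3\hat a^2/64+O(\hat a^4)$.

\subsection{Orbits filling the allowed range}
\label{sec:sharp}

It remains to show that every value between $0$ and $\psi_{\rm max}$ occurs for the given black hole. Take any $q\in[0,1)$ and $v>1$ with $f_q(v)=\hat a^2$, and put
\beq
\label{mb}
r_0=Mv^2\,,\qquad E=1\,,\qquad K=(1+2q)r_0^2\,,\qquad W=\frac{2(1+q)r_0^2}{v}\,.
\eeq
This fixes $x$ through $ax=W-K$. If $a=0$, then $q=0$, $v=2$ and $W=K$, and we choose $x=\sqrt K$. The condition $f_q(v)=\hat a^2$ says that $C=2M(2+q)r_0$, and Eq.~\eqref{RW} factorizes as
\beq
R=2M(r-r_0)^2(r-qr_0)\,.
\eeq
In particular $Q\ge0$. Also $P(r_0)=2(1+q)(1-1/v)r_0^2>0$, so that $\Delta(r_0)>0$ and hence $r_0>r_+$. These constants describe a marginally bound spherical orbit.

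Now lower $E$ slightly at fixed $x$ and $K$. Then $R(r_0)<0$, while $R$ stays positive at a fixed larger radius and becomes negative at infinity. The result is a bound orbit with $r_3<r_0<r_2$. As $E\to1$ one has $r_2,r_3\to r_0$, $r_4\to qr_0$ and $hr_1\to2M$.

In this limit the radial Mino period diverges because of the double root. The Mino time spent per period at $r>r_0+\epsilon$ stays bounded for each $\epsilon>0$, since there $R$ exceeds a fixed positive multiple of $r^3(1-r/r_1)$. Radial averages of bounded continuous functions therefore tend to their values at $r_0$. It follows that
\beq
\bar\kappa\to\frac{1+2q}{2(1+q)}\,,\qquad m\to0\,,\qquad
y_1^2\to\frac{q\,r_0^2}{2+q}\,,\qquad 1-n\to\frac{2(1+q)^2}{(2+q)(1+2q)}\,,
\eeq
and Eq.~\eqref{psipos} gives $\psi\to G(q)$.

For $\hat a<1$ choose $q=q_*$ and $v=v_{q_*}$. The limit is then $\psi_{\rm max}$. In this case $W-K=q_*M^2v^3=a^2$, so for $a\neq0$ the orbit at which the precession reaches its least upper bound is the spherical one with
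\beq
\label{extremal}
E=1\,,\qquad L=2a\,,\qquad r_0=\frac{M}{4\psi_{\rm max}^4}\,.
\eeq
For $\hat a=1$ the equation $f_q(v)=1$ is solved by $q=(1+2v-v^2)/(2v^2)$. Letting $v$ decrease to $1$ gives $G(q)\to1/\sqrt2$. The bound \eqref{upper} is thus the best possible for every spin.

To obtain the smaller values, keep $x$ fixed and let $K$ range from its value in Eq.~\eqref{mb} up to an arbitrarily large $K_1$. Outside the horizon $R$ decreases with $K$. Choose $r_b>r_0$ such that $R(r_b)>0$ for $E=1$ and $K=K_1$. For $E$ close enough to $1$ from below, $R(r_0)<0<R(r_b)$ on the whole range of $K$. This is a continuous family of bound orbits with $r_3<r_0<r_2$, along which $\psi$ is continuous.

At the end of this family
\beq
K_1=\frac{s_3}{s_1}\le r_2r_3+r_2r_4+r_3r_4<3r_0r_2\,,
\eeq
so that $\kappa<K_1/r_2^2<9r_0^2/K_1$. Since $m\to0$ as $E\to1$, Eq.~\eqref{lower} shows that $\psi$ can be made as small as desired there. The intermediate value theorem completes the proof of Eq.~\eqref{main}.

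\subsection{Resonances with the polar motion}

Equation \eqref{main} states that a prescribed frequency ratio occurs around a given black hole if and only if
\beq
1<\frac{\Upsilon_\theta}{\Upsilon_\Psi}<\frac1{1-\psi_{\rm max}(\hat a)}\,.
\eeq
The same criterion applies to the coordinate time frequencies, which differ from these by a common factor. For the integer ratios it has the following consequences.

\begin{enumerate}
\item The 2:1 resonance, $\psi=1/2$, occurs if and only if $a\ne0$. By Eq.~\eqref{local} the orbit must be inclined.
\item The 3:1 resonance, $\psi=2/3$, occurs if and only if $\hat a^2>5103/5120$, that is $\hat a>0.9983\ldots$
\item No higher integer ratio occurs, since $1/(1-\psi_{\rm max})\le2+\sqrt2<4$.
\end{enumerate}

\section{Special families of orbits}

\subsection{Spherical orbits}

For a stable spherical orbit $\bar\kappa=\kappa$ and Eq.~\eqref{kappa} is an equality. In the units of Sec.~\ref{sec:local} one has $y_1^2y_2^2=r_3r_4<1$, which is the same as $d\equiv\delta-\alpha>0$, and $\kappa=1/2-d$. Subtracting Eq.~\eqref{psipos} from Eq.~\eqref{onemin},
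\beq
\label{sph}
1-2\psi={\mathcal A}\left[2d+\frac{(n-m)\sin^2\xi}{(1-n\sin^2\xi)(1-m\sin^2\xi)}\right].
\eeq
The bracket is monotonic on $[0,\pi/2]$ and equals $2d>0$ at $\xi=0$. Put $\alpha_1=1/2-\alpha>0$ and $\delta_1=1/2-\delta>0$, so that $d=\alpha_1-\delta_1$. By Eq.~\eqref{nm} the value of the bracket at $\xi=\pi/2$ is
\beq
2d+\frac{(\frac12-d)(\frac12+\alpha_1)}{\delta_1}-\frac{(\frac12+d)(\frac12+\delta_1)}{\alpha_1}
=\frac{d\,\kappa(1-\kappa)}{\alpha_1\delta_1}>0\,.
\eeq
The bracket is therefore positive throughout, and
\beq
0<\psi<\frac12\,.
\eeq
This proves the inequalities $1<\Upsilon_\theta/\Upsilon_\Psi<2$ found by van de Meent \cite{vdM}. It also shows that the 2:1 resonance needs eccentricity as well as inclination.

The limiting value, which he located at $a=M$, is approached along the family $E^2=r_0/(r_0+M)$, $x=ME$, $K=Mr_0$ with $r_0>M$. Here $R=-h(r-r_0)^2(r-M)^2$, so $s_4=K^2$ and $n=m$. The bracket in Eq.~\eqref{sph} reduces to $(r_0-M)/(r_0+M)$, and $\psi\to1/2$ as $r_0\to M$.

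\subsection{The equatorial plane limit}

For $Q=0$ it is convenient to orient the azimuth so that $x=\sqrt K>0$ and to let $a$ carry a sign, negative for retrograde orbits. Equation \eqref{euler} collapses to $\mathbf S=\mathsf R_3(\phi-\Psi)\mathbf S_0$. The motion of the node and the precession relative to it now share one axis, and they combine into the invariant evaluated in Ref.~\cite{BGJ},
\beq
\psi_{\rm eq}=1-\frac{\Upsilon_\Psi}{\Upsilon_\phi}=1-(1-\psi)\frac{\Upsilon_\theta}{\Upsilon_\phi}\,,
\eeq
where $\Upsilon_\phi$ is the mean of $\phi'$. While $\psi<1/2$ by Eq.~\eqref{local}, we show that
\beq
\label{eq}
\psi_{\rm eq}<\sqrt{\frac M{r_2}}\le\frac1{1+\sqrt{1-\hat a}}\,,
\eeq
and that the last expression is the least upper bound.

Let $\mu(r)=P/(K+r^2)=E-W/(K+r^2)$, which is positive and increasing on the orbit. Then
\beq
\Psi'=a+x\mu\,,\qquad \phi'=x+\frac{aP}{\Delta}\,.
\eeq
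The condition $R\ge0$ reads $P/\Delta\ge1/\mu$, with equality at $r_2$, so that $\Psi'=\mu\phi'$ at the periastron. Since $r_4=0$, one has $x^2=r_1r_2r_3/s_1$ and $E^2=1-2M/s_1\ge r_1/s_1$, whence $x<Er_2$. Using $\Delta\le(r-M)^2$, it follows that on the orbit
\beq
\frac{\Delta^2}2\frac{d}{dr}\frac P\Delta=Er\Delta-(r-M)P\le(r-M)(ax-EMr)<0\,.
\eeq

For $a\ge0$, therefore, $\phi'$ is positive and largest at $r_2$, where $\Psi'$ is smallest. For $a<0$, $\phi'$ is smallest at $r_2$ and hence positive, and $\phi'\le x+a/\mu=\Psi'/\mu$. In both cases $\Psi'\ge\mu(r_2)\phi'>0$ along the orbit, so $\psi_{\rm eq}\le1-\mu(r_2)$. Equation \eqref{peri} and $E<1$ give
\beq
\mu(r_2)\ge E-\sqrt{M/r_2-h}=\frac{1-M/r_2}{E+\sqrt{M/r_2-h}}>1-\sqrt{\frac M{r_2}}\,,
\eeq
which proves the first inequality in Eq.~\eqref{eq}.

The second is the familiar fact that the periastron cannot lie inside the marginally bound circular orbit \cite{BPT}. It is equivalent to $\hat a\ge v(2-v)$ with $v=\sqrt{r_2/M}$. For $a\ge0$ this is trivial when $v\ge2$, and it is Eq.~\eqref{fq} with $q=0$ when $v<2$. For $a<0$ use
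\beq
(a+Ex)^2=\frac{W^2}{K}=C=\frac{2M(r_1+r_2)(r_1+r_3)(r_2+r_3)}{s_1^2}>\frac{4Mr_1r_3}{s_1}=\frac{4x^2}{v^2}\,.
\eeq
As $a+Ex=W/x>0$, this gives $0>a>x(2/v-1)>r_2(2/v-1)=Mv(2-v)$.

Finally, the orbits of Sec.~\ref{sec:sharp} with $q=0$ and $\hat a=v(2-v)$ have $x=r_0=\sqrt K$ and are equatorial. Along them $\psi_{\rm eq}\to1-\mu(r_0)=1/v$ as $E\to1$, which is the last expression in Eq.~\eqref{eq}. For $\hat a=1$ one uses instead the prograde circular orbits, which are stable for all $r>M$ \cite{BPT} and have $\mu^2=\Delta/(K+r^2)\to0$ as $r\to M$.

\section{Concluding remarks}

Referring Marck's rotation to the line of nodes extends the cumulative precession of a test gyroscope from equatorial orbits to all bound Kerr geodesics. The resulting invariant depends only on the ratios of the roots of the radial potential, and this has allowed its range to be found exactly for every black hole spin. The mean precession is always in the sense of the orbital motion. It stays below half a turn per polar period unless black hole rotation, eccentricity and inclination are all present, and it never reaches $1/\sqrt2$ of a turn.

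These statements concern parallel transport along bound geodesics, and scattering orbits have not been considered. They settle which resonances between the precession and the polar motion exist. Whether the 2:1 and 3:1 resonances affect an inspiral depends on the couplings supplied by the self-torque and by higher multipoles of the small body, which remain to be studied.

\appendix

\section{Radial averages}

The standard substitution \cite{FH}
\beq
r=\frac{r_2-r_3b\sin^2\zeta}{1-b\sin^2\zeta}\,,\qquad b=\frac{r_1-r_2}{r_1-r_3}\,,\qquad k_r^2=b\,\frac{r_3-r_4}{r_2-r_4}\,,
\eeq
makes $d\lambda$ proportional to $d\zeta/\sqrt{1-k_r^2\sin^2\zeta}$. Writing $K/(K+r^2)=\sqrt K\,{\rm Im}\,(r-i\sqrt K)^{-1}$, one obtains as in Ref.~\cite{vdM}
\beq
\bar\kappa=\sqrt K\,{\rm Im}\left\{\frac1{r_3-i\sqrt K}\left[1-\frac{r_2-r_3}{r_2-i\sqrt K}\,\frac{\Pi(b_K,k_r)}{{\mathsf K}(k_r)}\right]\right\},\qquad
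b_K=b\,\frac{r_3-i\sqrt K}{r_2-i\sqrt K}\,,
\eeq
where
\beq
\Pi(b,k)=\int_0^{\pi/2}\frac{d\zeta}{(1-b\sin^2\zeta)\sqrt{1-k^2\sin^2\zeta}}\,,\qquad {\mathsf K}(k)=\Pi(0,k)\,.
\eeq

To relate $\bar\kappa$ to $\bar\kappa_{\rm in}$, assume first that the roots are distinct. Let $\sigma(r)=\prod_j(r_j-r)^{1/2}$ with principal square roots. This function extends analytically to the complement of the cuts $[r_4,r_3]$ and $[r_2,r_1]$, and grows like $r^2$. On the upper edges of these cuts it equals $-i\sqrt{R/h}$ and $+i\sqrt{R/h}$ respectively. For a rational function $g$ which is bounded at infinity and has no poles on the cuts, the residue theorem gives
\beq
\int_{r_4}^{r_3}\frac{g\,dr}{\sqrt R}-\int_{r_2}^{r_1}\frac{g\,dr}{\sqrt R}=\frac{\pi}{\sqrt h}\sum{\rm Res}\,\frac g\sigma\,.
\eeq

The choice $g=1$ shows that both intervals carry the same total weight $\pi/\Upsilon_r$. For $g=K/(K+r^2)$ the poles are at $\pm i\sqrt K$. Since $\vartheta(\sqrt K)=\pi$ and $W>0$, one has $\sigma(\pm i\sqrt K)=\mp iW/\sqrt h$, and each residue equals $\sqrt{hK}/(2W)$. Therefore
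\beq
\frac{W}{\sqrt K}\,(\bar\kappa_{\rm in}-\bar\kappa)=\Upsilon_r\,.
\eeq
The cases $r_1=r_2$ and $r_3=r_4$ follow by continuity in the roots, the average over a collapsed interval being the value at that point.

\end{document}
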